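\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Endo}{\operatorname{End}^{0}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\qfr}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title{A short construction of simple abelian varieties\\
with prescribed endomorphism ratio}
\author{Claude}
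\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The endomorphism ratio of a simple abelian variety $A$ over an
algebraically closed field is $m(A)=2\dim A/[\Endo(A):\Q]$.
Answering a question of Oort, Tafazolian showed that in every
characteristic $p>0$ each positive rational number is the ratio of a
simple abelian variety of $p$-rank zero. We give a short proof, which
treats all ratios at once with an imaginary quadratic centre. For
coprime $a,b\ge3$ it realizes $a/b$ in dimension $ab$, the least
possible.

We start from an abelian variety over $\overline{\F}_p$ whose
endomorphism algebra is a tensor product of two division algebras. Its
isocrystal at a prime above $p$ is also a tensor product, and we deform
one factor by changing a single entry of its Frobenius matrix. One slope
of the generic fibre then determines the endomorphism algebra. The same
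argument realizes every ratio with positive $p$-rank.
\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety over an algebraically closed field, and put
\[
 \Endo(A)=\End(A)\otimes\Q,\qquad m(A)=\frac{2\dim A}{[\Endo(A):\Q]}.
\]
In characteristic $p$ we denote by $f(A)$ the $p$-rank, so that $A$ has
$p^{f(A)}$ points killed by $p$.

For a simple complex abelian variety, $m(A)$ is the dimension of
$H_1(A,\Q)$ over the division algebra $\Endo(A)$, hence an integer. A
supersingular elliptic curve has $m=1/2$, and Oort raised the following
question \cite[Question~22.2, p.~315]{OortQ}.

\begin{problem}
Fix a prime $p$. Is every positive rational number equal to $m(A)$ for
some simple abelian variety $A$ over an algebraically closed field of
characteristic $p$?
\end{problem}

Tafazolian recently gave a positive answer, with control of the $p$-rank
\cite[Theorem~1.2]{Taf}. The purpose of this paper is to give a simpler
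proof of that theorem.

\begin{theorem}[Tafazolian]\label{thm:main}
For every prime $p$ and every $\mu\in\Q_{>0}$, there is a simple abelian
variety $A$ over an algebraically closed field of characteristic $p$
with $f(A)=0$ and $m(A)=\mu$.
\end{theorem}

More precisely, for all integers $n,d\ge3$ with $1/n+1/d\ne1/2$ we
realize $n/d$ in dimension $nd$ (Theorem~\ref{thm:nd}). For coprime $n$
and $d$ this is the minimum (Corollary~\ref{cor:minimal}). The smallest
dimension was left open in \cite[\S6]{Taf}.

Some ratios were known before \cite{Taf}. Honda--Tate theory gives the
unit fractions, and these are the only ratios that occur over
$\overline{\F}_p$. The degenerating abelian varieties of Oort and van
der Put \cite{OvdP} give every $\mu>2$, with positive $p$-rank; see
\cite[\S1]{Taf}. B\"ultel \cite[\S2]{BultelZ} obtained $\mu=3/2$ for odd
$p$, also with positive $p$-rank, by deforming a supersingular sixfold.
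Papikian \cite{Papikian} has since settled the analogous question for
Drinfeld modules.

We keep the general plan of \cite{Taf}. One takes an abelian variety
$A_0/\overline{\F}_p$ with an action of a division algebra $D$ of degree
$d$ over a CM field $K$. One deforms its $p$-divisible group at a split
prime $\pfr$ of $K$, and dually at $\bar\pfr$, and applies Serre--Tate
theory. Extra endomorphisms of the generic fibre are excluded by
specializing them and by letting them act on the generic slope
components. In \cite{Taf} the variety $A_0$ has endomorphism algebra
$M_n(D)$. We make a different choice, namely
\[
 \Endo(A_0)=D\otimes_KD',
\]
where $D'$ has degree $n$ and \emph{remains a division algebra at
$\pfr$}. This has two effects.

First, the completed commutant of $D$ on the generic fibre lies in
$D'_\pfr$, so it is automatically a division algebra. It then suffices
to find one generic slope of multiplicity $d$. This replaces the
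extension of idempotents by de Jong's theorem, the comparison of
dimensions, and the coprimality argument of \cite[\S2]{Taf}.

Second, the isocrystal of $A_0$ at $\pfr$ can be taken to be
$N_d\otimes N_n$, where $N_h$ is simple of slope $1/h$ and $D$ acts on
the first factor. We leave $N_d$ alone and give $N_n$ the familiar
Lubin--Tate deformation, with generic slopes $0$ and $1/(n-1)$. The
factor $N_d$ shifts both slopes into the open interval $(0,1)$, which
gives $p$-rank zero. This replaces the Frobenius matrix, the two lattice
chains and the analysis of cycles in \cite[\S3]{Taf}. The quartic CM
field of \cite[\S4]{Taf} is no longer needed for Theorem~\ref{thm:main}.

No result of \cite{Taf} is used. The main inputs are the
Dieudonn\'e--Manin classification, Zink's functor from displays to
$p$-divisible groups, Honda--Tate theory, the classification of central
simple algebras over number fields, and the theorems of Serre--Tate and
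Grothendieck. Each is recalled where it is needed.

Section~\ref{sec:criterion} proves the criterion for the endomorphism
algebra, and Section~\ref{sec:local} constructs the local deformation.
Section~\ref{sec:seeds} produces $A_0$, and Section~\ref{sec:global}
lifts it to an abelian scheme. Theorem~\ref{thm:main} follows in
Section~\ref{sec:realization}. Section~\ref{sec:positive}, which is not
needed for that theorem, recovers the companion result of \cite{Taf} on
positive $p$-rank.

\section*{AI Declaration}

This paper was written by Claude (Anthropic), an AI system.

\section{The one-slope criterion}\label{sec:criterion}

Throughout, $k=\overline{\F}_p$, $R=k[[t]]$, and $\Omega$ is an algebraic
closure of $k((t))$. The subscripts $0$ and $\Omega$ denote the special
and geometric generic fibres of an object over $R$. Subalgebras and
algebra homomorphisms are unital.

Dieudonn\'e modules are covariant, and slopes are those of $F$. Thus
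$f(A)$ is the multiplicity of the slope $1$, and duality sends a slope
$\lambda$ to $1-\lambda$. We write $\lambda^{[h]}$ for the slope
$\lambda$ with multiplicity $h$. We use the following parts of
Dieudonn\'e--Manin theory over an algebraically closed field
\cite[Ch.~IV]{Demazure}. An isocrystal is determined by its slopes and
their multiplicities, and its endomorphisms preserve its isoclinic
parts. Slopes add in tensor products. If $N$ is isoclinic of slope
$\lambda$ and rank $h$, then $h\lambda\in\Z$ and $\End(N)$ is a central
simple $\Q_p$-algebra of dimension $h^2$. It is a division algebra when
$h$ is the denominator of $\lambda$.

The letter $K$ denotes a CM field in which $p$ splits completely, and
$\pfr$ is a prime of $K$ above $p$. Hence $K_\pfr=\Q_p$ and
$\pfr\ne\bar\pfr$. For a $K$-algebra $E$ put $E_\pfr=E\otimes_KK_\pfr$.
If $K\subseteq\Endo(A)$, the idempotents of $K\otimes\Q_p$ split the
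isocrystal of $A$ into summands $N_v(A)$ indexed by the primes $v\mid p$.

\begin{proposition}\label{prop:criterion}
Let $\cA/R$ be an abelian scheme with $\Endo(\cA_0)=D\otimes_KD'$, where
$D$ and $D'$ are central simple over $K$ and $[D:K]=d^2$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $D\subseteq\Endo(\cA)$;
\item $D'_\pfr$ is a division algebra;
\item some slope of $N_\pfr(\cA_\Omega)$ has multiplicity exactly $d$.
\end{enumerate}
Then $\Endo(\cA_\Omega)=D$.
\end{proposition}

\begin{proof}
Put $E=\Endo(\cA_\Omega)$. The endomorphisms of $\cA_\Omega$ are defined
over a finite extension of $k((t))$. They extend over its valuation ring
\cite[Proposition~I.2.7]{FC}, which has residue field $k$, and reduction
is injective by rigidity. Therefore
\[
 D\subseteq E\subseteq D\otimes_KD'.
\]
Since $D\otimes_KD^{\mathrm{op}}=\End_K(D)$, every $D$-subbimodule of
$D\otimes_KD'$ has the form $D\otimes_KC$ for a subspace $C$ of $D'$.
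Thus $E=D\otimes_KC$, where $C=E\cap D'$ is a subalgebra. By (ii), the
finite-dimensional algebra $C_\pfr\subseteq D'_\pfr$ has no zero
divisors, so it is a division algebra. Hence
$E_\pfr=D_\pfr\otimes_{\Q_p}C_\pfr$ is simple.

As $K$ is central in $E$, the algebra $E_\pfr$ acts on
$N_\pfr(\cA_\Omega)$. It preserves the isoclinic part $N$ of rank $d$
given by (iii), and $E_\pfr\to\End(N)$ is injective by simplicity. So
$[E:K]\le d^2$, and $E=D$.
\end{proof}

\section{Explicit Frobenius operators and displays}\label{sec:local}

\subsection{Twisting a constant display}

Let $S$ be an $\F_p$-algebra and let $I$ be the kernel of $W(S)\to S$. A
\emph{display} over $S$, called a $3n$-display in \cite{Zink}, is a
quadruple $(P,Q,F,F_1)$. Here $P$ is a finite projective $W(S)$-module,
$Q\supseteq IP$ is a submodule with $P/Q$ projective over $S$, and
$F:P\to P$ and $F_1:Q\to P$ are Frobenius-linear maps such that
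\begin{equation}\label{eq:display}
 F_1(Q)\text{ generates }P,\qquad
 F_1({}^Vw\cdot x)=wF(x)\quad(w\in W(S),\ x\in P).
\end{equation}
It is \emph{nilpotent} if some iterate of its linearized Verschiebung
vanishes modulo $I$. This operator commutes with base change, so
nilpotence can be tested over any ring containing $S$. Over a perfect
field, displays are Dieudonn\'e modules, with $Q=VP$ and $F_1=V^{-1}$,
and nilpotence means that all slopes are less than $1$. For every $p$,
Zink constructs an additive functor $\mathrm{BT}$ from nilpotent displays
over $S$ to $p$-divisible groups over $S$. It commutes with base change,
and over a perfect field the Dieudonn\'e module of $\mathrm{BT}(P)$ is
naturally $P$ \cite[\S\S1, 3]{Zink}.

The next lemma is a standard way of writing down deformations. It goes
back to Norman \cite{Norman}; see also \cite[\S2.1]{BultelM}.

\begin{lemma}\label{lem:twist}
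Let $(M,F)$ be a Dieudonn\'e module over $k$, and let $\nu$ be a
$W(k)$-linear endomorphism of $M$ with $\nu^2=0$. Suppose that all slopes
of $F_t=(1+[t]\nu)F$ on $W(\Omega)\otimes M$ are less than $1$. Then
there is a $p$-divisible group $X/R$ such that $X_0$ and $X_\Omega$ have
Dieudonn\'e modules $(M,F)$ and $(W(\Omega)\otimes M,F_t)$. The ring of
endomorphisms of $(M,F)$ commuting with $\nu$ acts on $X$, lifting its
action on $X_0$.
\end{lemma}

\begin{proof}
Let $(P,Q,F,F_1)$ be the base change to $R$ of the display $M$. The map
$g=1+[t]\nu$ is an automorphism of $P=W(R)\otimes M$. Hence
$(P,Q,gF,gF_1)$ again satisfies \eqref{eq:display}, and is a display. Its
fibres over $k$ and $\Omega$ are the two modules in the statement. It is
nilpotent over $\Omega$, hence over $R$. An endomorphism of $(M,F)$
commuting with $\nu$ preserves $Q$ and commutes with $F$, $F_1$ and $g$.
Now apply $\mathrm{BT}$.
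\end{proof}

\subsection{The tensor product}

For $h\ge1$, let $N_h$ be the isocrystal over $k$ with basis
$e_0,\dots,e_{h-1}$ and
\[
 Fe_i=e_{i+1},\qquad\text{where } e_h=pe_0.
\]
It is simple of slope $1/h$, so $\Delta_h=\End(N_h)$ is a central
division algebra of degree $h$ over $\Q_p$.

Fix $n,d\ge3$. Let $U\subset N_d$ and $L\subset N_n$ be the lattices
spanned by the given bases. They are stable under $F$, with $F^dU=pU$ and
$F^nL=pL$. Define a $W(k)$-linear endomorphism $\nu$ of $L$ by
\[
 \nu(e_2)=e_1,\qquad \nu(e_i)=0\quad(0\le i<n,\ i\ne2).
\]
Then $\nu^2=0$ and $\nu L\subseteq FL$. Up to duality, the resulting
deformation of $L$ is a curve in the Lubin--Tate space \cite{LT}.

\begin{lemma}\label{lem:LT}
The slopes of $F_t=(1+[t]\nu)F$ on $W(\Omega)\otimes L$ are
$0^{[1]}\cup\bigl(\frac1{n-1}\bigr)^{[n-1]}$.
\end{lemma}

\begin{proof}
We have $F_te_1=[t]e_1+e_2$, and $F_te_i=e_{i+1}$ for the other basis
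vectors. Modulo $p$, the matrix of $F_t$ is triangular with diagonal
$(0,t,0,\dots,0)$. The high iterates of $F_t$ therefore have rank one
modulo $p$, which means that the slope $0$ has multiplicity one. The
slopes sum to $1$, the valuation of the determinant. Each isoclinic part
of nonzero slope contributes a positive integer to this sum, so there is
only one such part. It has rank $n-1$, hence slope $1/(n-1)$.
\end{proof}

\begin{proposition}\label{prop:local}
For $n,d\ge3$, there is a $p$-divisible group $X/R$ with
$\Delta_d\subseteq\Endo(X)$ such that $X_0$ is isoclinic of slope
$1/d+1/n$ and height $nd$, and $X_\Omega$ has slopes
\begin{equation}\label{eq:slopes}
 \Bigl(\frac1d\Bigr)^{[d]}\cup
 \Bigl(\frac1d+\frac1{n-1}\Bigr)^{[d(n-1)]}.
\end{equation}
These slopes lie strictly between $0$ and $1$.
\end{proposition}

\begin{proof}
In the isocrystal $N_d\otimes N_n$, with Frobenius $F\otimes F$, consider
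the lattice
\[
 M=FU\otimes L+U\otimes FL.
\]
It is a Dieudonn\'e module, because
\[
 pM=FU\otimes F^nL+F^dU\otimes FL
 \ \subseteq\ FU\otimes F^2L+F^2U\otimes FL=FM\ \subseteq\ M.
\]
It is isoclinic of slope $1/d+1/n$ and rank $nd$. The map $1\otimes\nu$
has square zero and sends $M$ into $U\otimes FL\subseteq M$. The ring
$\End(U,F)$ is an order in $\Delta_d$. It preserves $U$ and $FU$, so it
acts on $(M,F)$ through the first factor, and it commutes with
$1\otimes\nu$.

The twisted Frobenius attached to $1\otimes\nu$ is $F\otimes F_t$. By
Lemma~\ref{lem:LT} its slopes are \eqref{eq:slopes}, and these are
positive and at most $1/3+1/2<1$. Lemma~\ref{lem:twist} now gives $X$.
\end{proof}

Dieudonn\'e lattices inside other tensor constructions were used by
B\"ultel to build abelian schemes with given monodromy
\cite[\S2.2]{BultelM}.

\section{Honda--Tate seeds}\label{sec:seeds}

We need the following case of Honda--Tate theory; see
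\cite[Th\'eor\`eme~1]{TateB} and \cite{WM}. Let $\pi\in K$ be a $q$-Weil
number with $\Q(\pi^j)=K$ for all $j\ge1$. For $v\mid p$ put
\[
 \lambda_v=1-v(\pi)/v(q),
\]
and let $h$ be the least common denominator of the $\lambda_v$. Let $B$
be the base change to $k$ of the simple abelian variety over $\F_q$
attached to $\pi$. Then:
\begin{enumerate}[label=\textup{(HT\arabic*)},leftmargin=*]
\item $\Endo(B)$ is a central division algebra of degree $h$ over $K$,
with invariant $-\lambda_v$ at each $v\mid p$ and invariant $0$ at all
other places;
\item $\dim B=h[K:\Q]/2$, and $N_v(B)$ is isoclinic of slope $\lambda_v$
and rank $h$.
\end{enumerate}
The hypothesis on the powers of $\pi$ ensures that the endomorphism
algebra does not grow over finite extensions of $\F_q$. We also use that
a central simple $K$-algebra is determined by its degree and its local
invariants, and that invariants add in tensor products
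\cite[Ch.~18]{Pierce}.

Let $\alpha$ be a root of $x^2-x+p$. Since $\alpha\bar\alpha=p$ and
$\alpha+\bar\alpha=1$, the prime $p$ splits in the imaginary quadratic
field $\Q(\alpha)$ as $(\alpha)(\bar\alpha)$. Weil numbers like those
below appear in Tate's solution of Manin's problem \cite{TateB}. The
field $\Q(\alpha)$ is the one used in \cite[\S4.1]{Taf}.

\begin{proposition}\label{prop:seed}
Let $K=\Q(\alpha)$ and $\pfr=(\alpha)$, and let $n,d\ge3$ satisfy
$1/n+1/d\ne1/2$. There is an abelian variety $A_0/k$ of dimension $nd$
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\Endo(A_0)=D\otimes_KD'$, where $D$ and $D'$ are central division
algebras over $K$ with $D_\pfr\simeq\Delta_d$ and
$D'_\pfr\simeq\Delta_n$, and $D$ admits a positive involution.
\item $N_\pfr(A_0)$ is isoclinic of slope $1/d+1/n$ and rank $nd$.
\end{enumerate}
\end{proposition}

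\begin{proof}
Let $\lambda=r/h\in(0,1)$ be a reduced fraction other than $1/2$. Then
$\pi=\alpha^{h-r}\bar\alpha^{\,r}$ is a $p^h$-Weil number with
$\lambda_\pfr=\lambda$ and $\lambda_{\bar\pfr}=1-\lambda$. Its valuations
at $\pfr$ and $\bar\pfr$ differ, so no positive power of $\pi$ is
rational. We obtain a variety $B_\lambda/k$ of dimension $h$. The algebra
$D(\lambda)=\Endo(B_\lambda)$ has degree $h$, and invariants $-\lambda$
at $\pfr$, $\lambda$ at $\bar\pfr$, and $0$ elsewhere.

Put $D=D(1/d)$ and $D'=D(1/n)$. Any Rosati involution of $B_{1/d}$ is a
positive involution of $D$. The simple algebra $D_\pfr$ has dimension
$d^2$ and acts on $N_\pfr(B_{1/d})\simeq N_d$, so $D_\pfr\simeq\Delta_d$.
In the same way $D'_\pfr\simeq\Delta_n$.

Now take $\lambda=1/d+1/n$. Its denominator $h$ divides $nd$, and we put
$A_0=B_\lambda^{nd/h}$. The algebras $\Endo(A_0)=M_{nd/h}(D(\lambda))$
and $D\otimes_KD'$ have the same degree and the same invariants, so they
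are isomorphic over $K$. The remaining assertions follow from (HT2).
\end{proof}

\section{Polarized globalization}\label{sec:global}

This section is a version of \cite[Proposition~5.1]{Taf}. Since we need
the action and the polarization only up to integer multiples, we can
work up to isogeny. We first recall how to adapt a polarization to a
given involution; compare \cite[Lemma~9.2]{Kottwitz}.

\begin{lemma}\label{lem:polarization}
Let $A_0/k$ be an abelian variety, and let $D\subseteq\Endo(A_0)$ be a
division algebra with a positive involution $*$. Then $A_0$ has a
polarization $\theta$ such that
\begin{equation}\label{eq:rosati}
 z^\vee\theta=\theta z^*\qquad(z\in D).
\end{equation}
\end{lemma}

\begin{proof}
The symmetric form $\langle x,y\rangle=\Tr_{D/\Q}(xy^*)$ is positive
definite. Choose an orthogonal basis $(x_i)$ of $D$ inside $\End(A_0)$,
and put $c_i=\langle x_i,x_i\rangle^{-1}>0$. Since
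$\langle x_iz,x_j\rangle=\langle x_i,x_jz^*\rangle$, expansion in this
basis gives
\[
 \sum_ic_i\,x_iz\otimes x_i=\sum_ic_i\,x_i\otimes x_iz^*
 \qquad\text{in }D\otimes_\Q D.
\]
Let $\theta'$ be any polarization. Applying
$x\otimes y\mapsto x^\vee\theta'y$ shows that
$\sum_ic_i\,x_i^\vee\theta'x_i$ satisfies \eqref{eq:rosati}. Each $x_i$
is an isogeny, so a positive multiple of this map is a sum of
polarizations, and hence a polarization.
\end{proof}

\begin{proposition}\label{prop:global}
Let $A_0/k$ be an abelian variety, and let $D\subseteq\Endo(A_0)$ be a
central division algebra over $K$ that admits a positive involution. Let
$X/R$ be a $p$-divisible group with $D_\pfr\subseteq\Endo(X)$. Suppose
that $N_\pfr(A_0)$ and the isocrystal of $X_0$ are isoclinic of the same
slope and rank. Then, after an isogeny, $A_0$ lifts to an abelian scheme
$\cA/R$ with $D\subseteq\Endo(\cA)$ and
\[
 \cA[p^\infty]\simeq X\times X^\vee\times H_R.
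\]
The three factors are the parts at $\pfr$, at $\bar\pfr$, and at the
other primes above $p$. The group $H$ is defined over $k$, and is trivial
if $K$ is quadratic.
\end{proposition}

\begin{proof}
\emph{Step 1. The special fibre.}
Choose a positive involution $*$ and a polarization $\theta$ as in
Lemma~\ref{lem:polarization}. In the category of $p$-divisible groups
over $k$ up to isogeny, write $A_0[p^\infty]=G\times\bar G\times H$ for
the decomposition into the parts at $\pfr$, at $\bar\pfr$, and elsewhere.
Being positive, $*$ induces complex conjugation on $K$. By
\eqref{eq:rosati}, $\theta$ therefore consists of three isomorphisms
\[
 \bar G\to G^\vee,\qquad G\to\bar G^\vee,\qquad H\to H^\vee.
\]
Identify $\bar G$ with $G^\vee$ by the first. By the symmetry of
$\theta$, the second is then the biduality map up to sign. By
\eqref{eq:rosati}, an element $z\in D$ acts on $\bar G$ as
$(z^*|_G)^\vee$.

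By hypothesis $G$ is isogenous to $X_0$. The Skolem--Noether theorem,
applied in the central simple algebra $\Endo(X_0)$, lets us choose the
isogeny $D_\pfr$-linear. Put $Z=X\times X^\vee\times H_R$. We have
obtained a quasi-isogeny $\rho:A_0[p^\infty]\to Z_0$. The formulas above
for $\theta$ and $z$ make sense with $X$ in place of $G$. Thus, under
$\rho$, the map $\theta$ lifts to $\Hom(Z,Z^\vee)\otimes\Q$ and every
$z\in D$ lifts to $\Endo(Z)$.

Multiplying $\rho$ by a power of $p$ preserves these properties, so we
may assume that it is an isogeny. Replace $A_0$ by $A_0/\ker\rho$, and
transport $D$ and $\theta$ to the quotient. Now $A_0[p^\infty]=Z_0$.
After multiplication by a positive integer, $\theta$ is again a
polarization, and it lifts to a homomorphism $Z\to Z^\vee$.

\smallskip\noindent\emph{Step 2. Lifting and algebraization.}
By the Serre--Tate theorem \cite[Theorem~1.2.1]{Katz}, the category of
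abelian schemes over $R/t^j$ is equivalent to that of abelian varieties
over $k$ with a lift of their $p$-divisible group. So $Z$ defines a
formal abelian scheme $\mathfrak A$ over $R$ with special fibre $A_0$.
The map $\theta$ lifts to $\tilde\theta:\mathfrak A\to\mathfrak A^\vee$,
and a positive multiple of each $z\in D$ lifts to $\End(\mathfrak A)$.

The pull-back of the Poincar\'e bundle along $(1,\tilde\theta)$ is a line
bundle on $\mathfrak A$ that is ample on $A_0$. By Grothendieck's
algebraization theorem, a formal abelian scheme with such a bundle is the
completion of an abelian scheme $\cA/R$, and $\End(\cA)=\End(\mathfrak A)$;
see \cite[5.4.1 and 5.4.5]{EGA} and \cite[\S1.4]{CCO}. Hence
$D\subseteq\Endo(\cA)$. Finally, the groups $\cA[p^i]$ and $Z[p^i]$ are
finite over the complete ring $R$ and compatibly isomorphic modulo every
$t^j$. Therefore $\cA[p^\infty]\simeq Z$, compatibly with $D$.
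\end{proof}

\section{Realization of the ratios}\label{sec:realization}

\begin{theorem}\label{thm:nd}
Let $p$ be a prime, and let $n,d\ge3$ be integers with $1/n+1/d\ne1/2$.
There is a simple abelian variety $A/\Omega$ with
\[
 \dim A=nd,\qquad f(A)=0,\qquad m(A)=\frac nd.
\]
The algebra $\Endo(A)$ has degree $d$ over its centre $\Q(\sqrt{1-4p})$.
\end{theorem}

\begin{proof}
Take $A_0$, $D$ and $D'$ from Proposition~\ref{prop:seed}, and $X$ from
Proposition~\ref{prop:local}. The algebra $D_\pfr\simeq\Delta_d$ embeds
in $\Endo(X)$. Both $N_\pfr(A_0)$ and the isocrystal of $X_0$ are
isoclinic of slope $1/d+1/n$ and rank $nd$. So
Proposition~\ref{prop:global} gives an abelian scheme $\cA/R$ of relative
dimension $nd$ with
\[
 \Endo(\cA_0)=D\otimes_KD',\qquad D\subseteq\Endo(\cA),\qquad
 \cA[p^\infty]\simeq X\times X^\vee.
\]
Put $A=\cA_\Omega$. By \eqref{eq:slopes}, the slope $1/d$ has
multiplicity $d$ in $N_\pfr(A)$. Since $D'_\pfr\simeq\Delta_n$ is a
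division algebra, Proposition~\ref{prop:criterion} gives $\Endo(A)=D$.
Hence $A$ is simple and $m(A)=2nd/(2d^2)=n/d$. The slopes of $X_\Omega$
lie in $(0,1)$, and so do those of its dual. Thus $f(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mu=a/b$ with positive integers $a$ and $b$, and apply
Theorem~\ref{thm:nd} with $n=5a$ and $d=5b$.
\end{proof}

The factor $5$ can usually be dropped.

\begin{corollary}\label{cor:minimal}
Let $a,b\ge3$ be coprime. The least dimension of a simple abelian variety
$A$ with $m(A)=a/b$, over an algebraically closed field of characteristic
$p$, is $ab$. It is attained with $f(A)=0$.
\end{corollary}

\begin{proof}
The fraction $1/a+1/b$ has denominator $ab>2$, so Theorem~\ref{thm:nd}
applies with $(n,d)=(a,b)$. Conversely, let $A$ be simple with
$m(A)=a/b$, and let $\Endo(A)$ have degree $\delta$ over a centre of
degree $e$. Then $2\dim A=e\delta r$ for an integer $r$
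\cite[\S19]{Mumford}, and $m(A)=r/\delta$. Hence $a\mid r$ and
$b\mid\delta$. As $\delta\ge3$, Albert's classification
\cite[\S21]{Mumford} shows that the centre is a CM field. So $e\ge2$ and
$\dim A\ge ab$.
\end{proof}

\begin{example}
The pairs $(n,d)=(4,3)$ and $(4,6)$ realize $4/3$ and $2/3$ with $p$-rank
zero in dimensions $12$ and $24$. The corresponding dimensions in
\cite[\S6]{Taf} are $96$ and $192$.
\end{example}

\section{Realizations with positive \texorpdfstring{$p$}{p}-rank}
\label{sec:positive}

Tafazolian also realized every ratio with positive $p$-rank, using a
sextic CM field \cite[\S7]{Taf}. This too follows from the propositions
above. We borrow from \cite{Taf} the idea of ramifying $D$ at a second
pair of primes, where nothing is deformed.

\begin{theorem}[Tafazolian]
For every prime $p$ and every $\mu\in\Q_{>0}$, there is a simple abelian
variety $A$ over an algebraically closed field of characteristic $p$
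with $f(A)>0$ and $m(A)=\mu$.
\end{theorem}

\begin{proof}
For $\mu=1$ take an ordinary elliptic curve over $k$. Otherwise write
$\mu=n/d$ with $n,d\ge3$ and $n\ne d$.

\smallskip\noindent\emph{Step 1. The seed.}
Let $K$ be generated by the roots of $x^2-x+p$ and $x^2-x-p^2$. The
second polynomial has positive non-square discriminant $4p^2+1$, and both
have the simple roots $0,1$ modulo $p$. So $K$ is a biquadratic CM field
with four primes $\pfr,\bar\pfr,\qfr,\bar\qfr$ above $p$. Choose $c\ge1$
such that $\pfr^c=(\beta)$ and $\qfr^c=(\gamma)$ are principal. For
rational $x,y\in[0,1]$ with least common denominator $h$, put
\[
 \pi=p^{hc}(\beta/\bar\beta)^{h(1-2x)}(\gamma/\bar\gamma)^{h(1-2y)}.
\]
This is a $p^{2hc}$-Weil number with $(\lambda_v)=(x,1-x,y,1-y)$. If
these four numbers are distinct, no nontrivial automorphism of $K$ fixes
a positive power of $\pi$. In that case we get a variety $B_{x,y}/k$
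satisfying (HT1) and (HT2). Put
\[
 D=\Endo(B_{0,1/d}),\qquad D'=\Endo(B_{1/n,0}),\qquad
 A_0=B_{1/n,1/d}^{\gcd(n,d)}.
\]
Comparing degrees and invariants, we find that
$\Endo(A_0)\simeq D\otimes_KD'$, that $D_\pfr\simeq M_d(\Q_p)$, and that
$D'_\pfr$ is a division algebra. Moreover $\dim A_0=2nd$, and
$N_\pfr(A_0)$ is isoclinic of slope $1/n$ and rank $nd$.

\smallskip\noindent\emph{Step 2. The deformation.}
Let $Y/R$ be the group attached to $(L,\nu)$ by Lemmas~\ref{lem:twist}
and~\ref{lem:LT}. Apply Proposition~\ref{prop:global} to $X=Y^d$ with its
matrix action, and put $A=\cA_\Omega$. The slope $0$ has multiplicity $d$
in $N_\pfr(A)$, so $\Endo(A)=D$ by Proposition~\ref{prop:criterion}. Thus
$A$ is simple and $m(A)=4nd/(4d^2)=n/d$. The slope $1$ occurs in
$X_\Omega^\vee$, so $f(A)>0$.
\end{proof}

\end{document}
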